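\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\g{{\mathfrak g}}
\def\z{{\mathfrak z}}
\def\A{{\cal A}}
\def\Orb{{\cal O}}
\def\la{\lambda}
\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\proof{{\noindent{\it Proof.\ \ }}}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lemma}[Th]{LEMMA}
\newtheorem{cor}[Th]{COROLLARY}

\begin{document}
\title{Equivariant K-Theory of Arbitrary Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $R(G)$-algebra $K_G^*(G)$ of the conjugation action for every compact connected Lie group $G$, integrally and with no condition on $\pi_1(G)$. It is a direct sum over the dominant weights $\la$, and the summand of $\la$ depends only on the fundamental group of the centralizer of $\la$. We prove an additive decomposition of the same kind for all compact Lie groups. It follows that $K_G^*(G)$ is isomorphic to the algebra of Grothendieck differentials on $R(G)$ exactly when $G$ is connected and $\pi_1(G)$ is torsion free.
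\end{abstract}

\section{Introduction}

Let a compact Lie group $G$ act on itself by conjugation. If $G$ is finite, $K_G^*(G)$ is the product of the representation rings of the centralizers, one for each conjugacy class. Brylinski conjectured that for compact groups $K_G^*(G)$ should be the algebra $\Omega^*_{R(G)/\Z}$ of Grothendieck differentials. Brylinski and Zhang constructed a map $\phi:\Omega^*_{R(G)/\Z}\to K_G^*(G)$ and proved that it is bijective for simply connected $G$ \cite{BZ1}, and then for connected $G$ with $\pi_1(G)$ torsion free \cite{BZ2}. They showed that this fails for $PSU(3)$, and left the general case open.

Adem and G\'omez \cite{AG} extended the module calculation to other actions with isotropy of maximal rank, and Carlson \cite{Ca} found a very short proof of the theorem. Both assume that $\pi_1(G)$ is torsion free, as does the recent statement in \cite{Fo}. Hu, Kriz and Somberg \cite{HKS} treated simply connected groups with an involution. With complex coefficients, Freed, Hopkins and Teleman \cite{FHT1} describe equivariant $K$-theory by fixed point data for any compact group. We know of no earlier integral calculation for general $G$.

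Our main result (Theorem \ref{ring}) is that for every compact connected $G$ there is an isomorphism of $R(G)$-algebras
$$K_G^*(G)\ \cong\ \bigoplus_{\la\ {\rm dominant}} x^\la\,R(\Pi_\la)\otimes\Lambda^*X_\la .$$
Here $G_\la$ is the centralizer of the weight $\la$, $\Pi_\la$ is the torsion subgroup of $\pi_1(G_\la)$, and $X_\la=\Hom(G_\la,U(1))$. To multiply, one adds the weights and restricts to $G_{\la+\mu}=G_\la\cap G_\mu$. In particular $K_G^*(G)$ is always a free abelian group. We also identify its $R(G)$-torsion, and express it as a Hochschild homology (Corollary \ref{cor}).

For an arbitrary compact Lie group we prove that $K_G^*(G)$ is a direct sum, over the adjoint orbits, of twisted $K$-groups of flat orbifolds (Theorem \ref{add}). We do not determine the product when $G$ is disconnected. In that case the $K$-theory of any finite group acting affinely on a torus can occur as a summand, so there can be $\Z$-torsion (Proposition \ref{affine}).

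The proof goes as follows. For each $\la$ we single out certain classes on $G_\la$ and transfer them to $G$. Over one conjugacy class the resulting map is unitriangular with respect to highest weights, and a Mayer--Vietoris argument shows that it is bijective. For connected $G$ we then construct a second map, from tensor products of fundamental representations. It has the same leading terms as the first, and it is multiplicative.

Several tools are borrowed. The transfer is Dold's fixed point transfer \cite{Do}, here a family version of Segal's smooth induction \cite{Se2}. Its leading term is found by the Morse theory argument of Atiyah and Bott \cite{AB}, in the $K$-theoretic form of \cite{HL}. The second map uses joint spectra of commuting operators, as in \cite{Se3}. Indexing by coadjoint orbits, for disconnected groups too, is familiar from the twisted theory \cite{FHT3}. Induction from Levi subgroups, indexed by weights, also gives the semiorthogonal decompositions of \cite{BPT}, which are an algebro-geometric relative of Theorem \ref{add}.

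\section{Background}

We fix an invariant inner product on the Lie algebra $\g$ of $G$, and use it to regard weights as elements of $\g$. Thus $\eta$ acts on a vector of weight $\la$ by $2\pi i\langle\la,\eta\rangle$. Stabilizers are denoted by subscripts, as in $G_\la$ and $G_y$.

\subsection{The representation ring}

A representation of a closed subgroup $J\subset G_\la$ has {\it type} $\la$ if every $\eta\in{\rm Lie}(J)$ acts by the scalar $2\pi i\langle\la,\eta\rangle$. Such representations span a subgroup $R(J)^\la$ of $R(J)$.

Let $Z\subset G$ be a closed subgroup with Lie algebra $\z$. For $\la\in\z$, let $\ell_\la:R(Z)\to R(Z_\la)$ send a representation to the eigenspace of $\la$ with eigenvalue $2\pi i|\la|^2$. We need highest weight theory for disconnected groups (see \cite[Ch.~IV]{KV}) in the following form.

\begin{lemma}\label{hw}
There are homomorphisms $\pi_\mu:R(Z_\mu)^\mu\to R(Z)$, for $\mu\in\z$, whose sum over representatives of the $Z$-orbits in $\z$ is bijective. We have $\ell_\mu\pi_\mu(\tau)=\tau$, and $\ell_\la\pi_\mu=0$ if $|\la|\ge|\mu|$ and $\la\notin Z\mu$.
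\end{lemma}

\proof The group $R(Z_\mu)^\mu$ vanishes unless $\mu$ is an extremal weight of an irreducible $Z^0$-module $V_\mu$. The stabilizer of the class of $V_\mu$ is $Z^0Z_\mu$. Passing to the $\mu$-weight space is an equivalence from $V_\mu$-isotypic $Z^0Z_\mu$-modules to $Z_\mu$-modules of type $\mu$. Its inverse is the Borel--Weil construction. Let $\pi_\mu$ be this inverse followed by induction to $Z$. Clifford theory gives the first assertion. The weights of $\pi_\mu(\tau)$ have norm at most $|\mu|$, with equality only on $Z\mu$, so the rest follows from the Cauchy--Schwarz inequality. Q.E.D.

\medskip
Suppose that $I\subset\g$ has finitely many elements in each ball, that $M$ is an abelian group, and that for $\la\in I$ we are given homomorphisms $\ell_\la:M\to B'_\la$ and injections $\iota_\la:B_\la\to B'_\la$. Call a family of homomorphisms $\alpha_\mu:B_\mu\to M$ {\it normalized} if
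\begin{equation}\label{norm}
\ell_\mu\alpha_\mu=\iota_\mu,\qquad \ell_\la\alpha_\mu=0\quad{\rm for}\ \la\ne\mu,\ |\la|\ge|\mu| .
\end{equation}

\begin{lemma}\label{tri}
If one normalized family gives a bijection $\bigoplus B_\mu\to M$, then every normalized family does.
\end{lemma}

\proof Let $\alpha,\beta$ be normalized, with $\alpha$ bijective. Write $\beta_\mu(b)-\alpha_\mu(b)=\sum\alpha_\la(c_\la)$. If this is not zero, choose $\la$ of largest norm with $c_\la\ne0$. Then $\ell_\la$ sends the right side to $\iota_\la c_\la\ne0$. It kills the left side if $|\la|\ge|\mu|$, so $|\la|<|\mu|$. Hence $\alpha^{-1}\beta$ is unitriangular. Q.E.D.

\begin{lemma}\label{refl}
If $\Sigma$ is a finite group generated by reflections of a lattice $M$, then $(\Lambda^*M)^\Sigma=\Lambda^*(M^\Sigma)$.
\end{lemma}

\proof Over $\Q$, a form is fixed by a reflection exactly when it lies in the exterior algebra of the fixed hyperplane. This gives the equality over $\Q$. It holds over $\Z$ because $M^\Sigma$ is a direct summand of $M$. Q.E.D.

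\subsection{Equivariant $K$-theory}

We use the standard properties of equivariant $K$-theory \cite{Se1}, its extension to $C^*$-algebras, and Gysin maps for complex manifolds. For a complex bundle $\nu$ we put $e(\nu)=\sum(-1)^k\Lambda^k\nu^*$.

Suppose that $\la\in{\rm Lie}(J)$ is fixed by $J$, and that $\exp(t\la)$ acts trivially on a compact $J$-space $Y$. Then $K_J^*(Y)$ is the direct sum of the parts on which $\la$ acts by $2\pi is$, for $s$ real. We call $s$ the {\it height}. For a closed invariant subset $Y\subset G$ we define
$$\ell_\la:K_G^*(Y)\to K^*_{G_\la}(Y\cap G_\la)$$
by restricting and taking the component of height $|\la|^2$.

Let a compact Lie group $J$ act smoothly on a compact manifold. By a {\it theory} on the manifold we mean a contravariant functor $h^*$ from closed invariant subsets to $\Z/2$-graded groups with three properties. It vanishes on the empty set, it has natural Mayer--Vietoris sequences, and it is continuous: $h^*(\bigcap Y_n)=\varinjlim h^*(Y_n)$ for decreasing sequences. Morphisms of theories must commute with the boundary maps $\partial$.

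One example is $K_J^*$. If $E$ is a Hermitian $J$-bundle, another is
$$k^*_{J,E}(Y)=K_*\bigl(C(Y,\End E)^J\bigr),$$
the $K$-theory of the $C^*$-algebra of invariant endomorphisms of $E|_Y$. This is the $K$-theory of those $J$-bundles on $Y$ which are summands of sums of copies of $E$, so there is a morphism $k^*_{J,E}\to K_J^*$. On an orbit $Jy$ it is the inclusion of the subgroup of $R(J_y)$ spanned by the constituents of $E_y$.

\begin{lemma}\label{local}
A morphism of theories $\theta:h^*\to k^*$ which is bijective on every orbit is bijective on every closed invariant subset.
\end{lemma}

\proof Choose continuous invariant real functions $t_1,\dots,t_N$ separating the orbits. We show by descending induction on $m$ that $\theta$ is bijective on sets where $t_1,\dots,t_m$ are constant. Assume this for $m$, and let $t_1,\dots,t_{m-1}$ be constant on $Y$. For a compact interval $I$ put $Y_I=Y\cap t_m^{-1}(I)$. Then $\theta$ is bijective on each slice $Y_{\{s\}}$. Let $I',I''$ be the halves of $I$, meeting in $s$.

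Suppose that $c\in k^*(Y_I)$ restricts to $\theta a'$ and $\theta a''$ on the halves. Then $a'$ and $a''$ agree on $Y_{\{s\}}$, so they are restrictions of some $a$. Now $c-\theta a=\partial\theta b=\theta\partial b$ for some $b$, so $c$ is in the image. Thus a class outside the image stays outside it on one half, and hence on a nested sequence of intervals shrinking to a point. By continuity this contradicts bijectivity on slices. So $\theta$ is onto on every $Y_I$.

Next let $a\in\ker\theta$ vanish on both halves, so that $a=\partial b$. Since $\partial\theta b=0$, surjectivity gives $\theta b=\theta(a'-a'')$ on $Y_{\{s\}}$, with $a',a''$ defined on the halves. Then $b=a'-a''$ there, and $a=0$. Thus a nonzero element of the kernel stays nonzero on one half, and bisection again gives a contradiction. Q.E.D.

\begin{lemma}\label{torus}
Let $\Gamma\to A$ be a homomorphism from a finite abelian group to a torus, with kernel $\Pi$. Let $M$ be the group of characters of $A$ trivial on $\Gamma$. For the translation action there is a ring isomorphism $K_\Gamma^*(A)\cong R(\Pi)\otimes\Lambda^*M$, natural for homomorphisms of tori compatible with the maps from $\Gamma$.
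\end{lemma}

\proof Extend a character of $\Pi$ to $\Gamma$, and so to a $\Gamma$-line bundle on $A$. Two extensions differ by the restriction of a character of $A$, so they give isomorphic bundles. Decomposing under $\Pi$ shows that $K^*_\Gamma(A)$ is free on these bundles over $K^*(A/\Gamma)=\Lambda^*M$. Q.E.D.

\subsection{Twisted conjugation}

Let $D$ be a compact simply connected Lie group with the Killing metric, and let $\sigma$ be an automorphism of $D$. We use two classical facts.

\medskip
(A) The fixed subgroup $D^\sigma$ is connected \cite{Bo}.

(B) The orbit space of the action $e\cdot x=\sigma(e)xe^{-1}$ of $D$ on itself, with the quotient metric, is isometric to a compact convex polytope.

\medskip\noindent
The polytope in (B) is the twisted alcove, described in \cite[\S2]{Me}. The identification is an isometry because the alcove lies in a flat section which meets the orbits orthogonally \cite{HPTT}.

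\section{Construction of $\Psi$ and main results}

Fix $\la\in\g$ and put $L=G_\la$. Let $D$ be the simply connected cover of the derived group of $L^0$, and write $\bar d\in L$ for the image of $d\in D$. Conjugation lifts to an action $d\mapsto l(d)$ of $L$ on $D$. The group $\hat L=D\rtimes L$ acts on $L$ by
$$(d,l)\cdot y=\bar d\,l\,y\,l^{-1}.$$
For $y\in L$ there is a homomorphism
$$j_y:D\to\hat L_y,\qquad j_y(e)=(y(e)e^{-1},\bar e).$$
Let $C_y$ be the identity component of the group of elements of the centre of $L^0$ that commute with $y$. It depends only on the component of $y$. The projection $\hat L\to L$ identifies the Lie algebra of $\hat L_y$ with the sum of those of $D$ and $C_y$. Hence $(\hat L_y)^0=j_y(D)\,C_y$, and its derived group $j_y(D)$ is normal in $\hat L_y$.

We extend the notion of type $\la$ to subgroups of $\hat L$ by means of the projection to $L$. An equivariant bundle has type $\la$ if each fibre has type $\la$ for its stabilizer. For an $\hat L$-bundle on $L$, this means that $j_y(D)$ acts trivially and $C_y$ acts with weight $\la$. Since $j_y$ varies continuously, every $\hat L$-bundle splits canonically into its part of type $\la$ and a complement. We obtain a direct summand
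$$P_\la^*\subset K^*_{\hat L}(L).$$
Let $\iota_\la:P^*_\la\to K_L^*(L)$ be the restriction to $L\subset\hat L$.

\medskip
\underbar{\it Remark on $P^*_\la$.} The semisimple part of $L$ has essentially disappeared from $P^*_\la$. The quotient of the component of $y$ by $\hat L^0$ is a torus of dimension $\dim C_y$. Thus $L/\hat L$ is a compact flat orbifold with isotropy groups $\pi_0(\hat L_y)$, and bundles of type $\la$ are twisted bundles on it. They vanish on the components where $\la$ is not integral. If $D\to L$ is injective, then $P^*_\la$ is the part of type $\la$ in $K^*_{L/D}(L/D)$, and $L/D$ is a finite extension of a torus.

\medskip
Next we construct a transfer. Let $\Orb=G\mu\subset\g$ be an adjoint orbit, with its invariant K\"ahler structure. For a closed invariant subset $Y\subset G$ put
$$Y^\sharp=\{(y,\xi)\in Y\times\Orb\ |\ y\xi=\xi\}=G\times_{G_\mu}(Y\cap G_\mu).$$
For small $\epsilon>0$, let $N_\epsilon\subset Y\times\Orb$ be the set where the distance from $\xi$ to $y\xi$ is at most $\epsilon$. On $N_\epsilon$ we have the invariant section
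$$s(y,\xi)=\exp_\xi^{-1}(y\xi)\in T_\xi\Orb,$$
whose zero set is $Y^\sharp$. Its Koszul complex defines an even class $u$ supported on $Y^\sharp$.

By continuity, a class $b\in K^*_{G_\mu}(Y\cap G_\mu)=K_G^*(Y^\sharp)$ extends to a class $\tilde b$ on some $N_\epsilon$, and two extensions agree on a smaller $N_\epsilon$. The product $\tilde bu$ extends by zero to $Y\times\Orb$. We put
$$\tr_\mu(b)=p_!(\tilde b\,u)\in K_G^*(Y),$$
where $p:Y\times\Orb\to Y$ is the projection. Multiplication by $u$, extension by zero and $p_!$ all commute with restrictions and boundary maps. So $\tr_\mu$ is a morphism of theories on $G$.

Taking $Y=G$, define $\Psi_\la=\tr_\la\circ\,\iota_\la$. Let $\cal R$ be a set of representatives for the adjoint orbits in $\g$.

\begin{Th}\label{add}
For every compact Lie group $G$, the map
$$\Psi=\sum\Psi_\la:\ \bigoplus_{\la\in\cal R}P^*_\la\to K_G^*(G)$$
is an isomorphism of $\Z/2$-graded groups.
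\end{Th}

Now suppose that $G$ is connected, with maximal torus $T$, Weyl group $W$, weight lattice $X$ and set of dominant weights $X_+$. Write $G=H/\Gamma$, where $H$ is the product of a simply connected group and a torus, and $\Gamma$ is finite and central. Let $\omega_1,\dots,\omega_n$ be the fundamental weights of the first factor, and $\omega_{n+1},\dots,\omega_r$ a basis for the weights of the second. Let $V_i$ be the irreducible unitary $H$-module of highest weight $\omega_i$. For $\la=\sum\la_i\omega_i\in X_+$, the tensor product
$$V^\la=\bigotimes_i V_i^{\otimes\la_i}$$
is a $G$-module. Its class is denoted by $x^\la$. By highest weight theory the $x^\la$ form a basis of $R(G)$, and $x^\la x^\mu=x^{\la+\mu}$.

Let $\Pi_\la$ be the torsion subgroup of $\pi_1(G_\la)$, and put $X_\la=\Hom(G_\la,U(1))\subset X$. The inclusion $G_{\la+\mu}\subset G_\la$ induces inclusions $\Pi_{\la+\mu}\subset\Pi_\la$ and $X_\la\subset X_{\la+\mu}$. We define an $R(G)$-algebra, graded by the parity of the exterior degree, by
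$$\A_G=\bigoplus_{\la\in X_+}x^\la\,R(\Pi_\la)\otimes\Lambda^*X_\la ,$$
$$(x^\la\chi\otimes\omega)(x^\mu\chi'\otimes\omega')=x^{\la+\mu}\,(\chi\chi')|_{\Pi_{\la+\mu}}\otimes\omega\wedge\omega' .$$
The summand of $\la$ is the integral homology of $\Hom(\pi_1G_\la,U(1))$, which is the centre of the Langlands dual of $G_\la$. In these terms the product is the Pontryagin product.

\begin{Th}\label{ring}
For every compact connected Lie group $G$ there is an isomorphism of $\Z/2$-graded $R(G)$-algebras $\Phi:\A_G\to K_G^*(G)$.
\end{Th}

The two theorems are proved in sections 4--6.

\section{Additive structure}

We keep the notation $L$, $D$, $\hat L$ of section 3. The action of $\hat L$ on $L$ has finitely many orbit types, and each stabilizer has finitely many irreducible representations of type $\la$. So we can choose an $\hat L$-module $U$ whose restriction to each stabilizer contains all of them. Let $E$ be the part of type $\la$ of the bundle $L\times U$. Every $\hat L$-bundle of type $\la$ is a summand of a sum of copies of $E$, so $P^*_\la=k^*_{\hat L,E}(L)$.

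Regarded as an $L$-bundle, $E$ gives a theory on $G$, namely
$$h^*_\la(Y)=k^*_{L,E}(Y\cap L).$$
We write $\iota_\la$ also for the natural map $h^*_\la(Y)\to K^*_L(Y\cap L)$.

\begin{lemma}\label{full}
For $y\in L$, the constituents of the $L_y$-module $E_y$ are exactly the irreducible representations of $L_y$ of type $\la$.
\end{lemma}

\proof Clearly $E_y$ has type $\la$. Let $\tau$ be an irreducible $L_y$-module of type $\la$. The group $L_y\cap j_y(D)$ is the image of the fixed subgroup $D^y$, so it is connected by (A). Its Lie algebra is orthogonal to $\la$, so it acts trivially on $\tau$. Hence $\tau$ extends to $L_y\,j_y(D)$, with $j_y(D)$ acting trivially. This group contains $(\hat L_y)^0$, and the extension has type $\la$. Inducing it to $\hat L_y$ gives a module of type $\la$ which contains $\tau$. All the constituents of that module occur in $E_y$. Q.E.D.

\begin{lemma}\label{alcove}
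The restriction $P^*_\la=k^*_{\hat L,E}(L)\to k^*_{L,E}(L)=h^*_\la(G)$ is bijective.
\end{lemma}

\proof Both $k^*_{\hat L,E}$ and $k^*_{L,E}$ are theories on the $\hat L$-manifold $L$. By Lemma \ref{local} it suffices to compare them on an orbit $\hat Ly$. There the map is induced by the inclusion of the constant functions
$$(\End E_y)^{\hat L_y}\subset C(\hat L/L,\End E_y)^{\hat L_y}.$$
Identify $\hat L/L$ with $D$. Then $\hat L$ acts by the isometries $(d,l)x=d\,l(x)$, and $j_y(e)x=y(e)xe^{-1}$. The normal subgroup $j_y(D)$ acts trivially on $E_y$. So the larger algebra is $C(\Delta,\End E_y)^{\hat L_y}$, where $\Delta=D/j_y(D)$.

By (B), $\Delta$ is a convex polytope. The group $\hat L_y$ acts on it by isometries, hence affinely, and fixes its barycentre. The linear contraction to the barycentre is equivariant. So the inclusion above is a homotopy equivalence of $C^*$-algebras. Q.E.D.

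\medskip
The proof of the next lemma is postponed to section 6.

\begin{lemma}\label{lead}
For every closed invariant $Y\subset G$, the maps $\alpha_\mu=\tr_\mu\circ\,\iota_\mu:h^*_\mu(Y)\to K_G^*(Y)$, $\mu\in\cal R$, satisfy the identities {\rm (\ref{norm})}.
\end{lemma}

\noindent{\it Proof of Theorem \ref{add}.\ \ } Consider the morphism of theories
$$\sum\alpha_\la:\ \bigoplus_{\la\in\cal R}h^*_\la(Y)\to K_G^*(Y).$$
By Lemma \ref{alcove} it is $\Psi$ when $Y=G$. By Lemma \ref{local} we need only treat the case where $Y$ is the conjugacy class of an element $y$.

Put $Z=G_y$, so that $K_G^*(Y)=R(Z)$. The $G_\la$-orbits in $Y\cap G_\la$ correspond to the $G$-orbits of pairs $(y',\xi)\in Y\times G\la$ with $y'\xi=\xi$, and hence to the $Z$-orbits in $G\la\cap\z$. These are finite in number, since each meets a fixed Cartan subalgebra of $\z$. Let $\xi$ run over representatives for them. By Lemma \ref{full},
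$$h^*_\la(Y)=\bigoplus_\xi R(Z_\xi)^\xi\ \subset\ \bigoplus_\xi R(Z_\xi)=K^*_{G_\la}(Y\cap G_\la),$$
and the components of $\ell_\la$ are the maps $\ell_\xi$ of section 2.1. Only finitely many $\la$ of bounded norm contribute, since $\xi$ must be a weight of $Z$.

The maps $\pi_\xi$ of Lemma \ref{hw} form a normalized family whose sum is bijective. The $\alpha_\la$ are normalized by Lemma \ref{lead}. So their sum is bijective by Lemma \ref{tri}. Q.E.D.

\section{The Algebra Structure}

In this section $G$ is connected, and $\cal R$ is the closed dominant chamber. For $\la\in X_+$ put
$$S(\la)=\{i\le n\ |\ \la_i>0\}\cup\{n+1,\dots,r\},\qquad A_\la=U(1)^{S(\la)} .$$
The derived group of $H_\la$ is simply connected, so it is the group $D$ attached to $L=G_\la$. The weights $\omega_i$, $i\in S(\la)$, define a surjection $q:H_\la\to A_\la$ with kernel $D$. The kernel of $\Gamma\to A_\la$ is $\Gamma\cap D=\pi_1([L,L])=\Pi_\la$, and the characters of $A_\la$ trivial on $\Gamma$ form $X_\la$. So Lemma \ref{torus} gives
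\begin{equation}\label{model}
\A_G=\bigoplus_{\la\in X_+}K^*_\Gamma(A_\la).
\end{equation}
The product is obtained by pulling back along the projections from $A_{\la+\mu}$ to $A_\la$ and $A_\mu$.

\begin{lemma}\label{P}
If $\la\in\cal R$ is not in $X_+$, then $P^*_\la=0$. If $\la\in X_+$, then $P^*_\la\cong K^*_\Gamma(A_\la)$, and $\iota_\la(a)=e^\la\,q^*a$ in $K^*_{L\times\Gamma}(H_\la)=K_L^*(L)$.
\end{lemma}

\proof The group $L$ is connected. If a nonzero bundle of type $\la$ exists, its fibre at $1$ shows that $\la$ is a weight. Suppose then that $\la\in X_+$. The action of $\hat L$ lifts to $H_\la$ and commutes with the free action of $\Gamma$. The normal subgroup $D$ of $\hat L$ acts freely on $H_\la$ with quotient $A_\la$, and $L$ acts trivially on $A_\la$. Therefore
$$K^*_{\hat L}(L)=K^*_{\hat L\times\Gamma}(H_\la)=K^*_{L\times\Gamma}(A_\la)=R(L)\otimes K^*_\Gamma(A_\la).$$
The Lie algebra of each $\hat L_y$ maps onto that of $L$. So the part of type $\la$ is $e^\la\otimes K^*_\Gamma(A_\la)$. Q.E.D.

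\medskip
Together with Theorem \ref{add}, this shows that $K_G^*(G)$ is a free abelian group.

We now construct $\Phi$. For $h\in H$ and $i\in S(\la)$, define a unitary operator $h_i$ on $V^\la$ as follows. If $i\le n$, it is $h$ on the first tensor factor $V_i$ and the identity on all other factors. If $i>n$, it is the scalar $e^{\omega_i}(h)$. For fixed $h$ these operators commute, and
$$(ghg^{-1})_i=g\,h_i\,g^{-1},\qquad(\gamma h)_i=e^{\omega_i}(\gamma)\,h_i\qquad(g\in G,\ \gamma\in\Gamma).$$
Functional calculus therefore gives a $G\times\Gamma$-equivariant $*$-homomorphism
$$\rho_\la:C(A_\la)\to C(H,\End V^\la),\qquad\rho_\la(f)(h)=f\bigl((h_i)_{i\in S(\la)}\bigr),$$
where $G$ acts trivially on $C(A_\la)$. Composing with the Morita equivalence defined by $V^\la$, we obtain
$$\Phi_\la:K^*_\Gamma(A_\la)\to K^*_{G\times\Gamma}(H)=K_G^*(G),\qquad\Phi_\la(1)=x^\la .$$
Let $\Phi$ be the sum of these maps on (\ref{model}).

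\begin{prop}\label{bij}
$\Phi$ is bijective.
\end{prop}

\proof Let $\la,\mu\in X_+$ with $|\la|\ge|\mu|$. For $h\in H_\la$ the operators $h_i$ on $V^\mu$ commute with the action of $\la$. So over $H_\la$ the homomorphism $\rho_\mu$ splits according to heights, and $\ell_\la\Phi_\mu$ is induced by its action on the subspace of $V^\mu$ of height $|\la|^2$.

The weights of $V^\mu$ have norm at most $|\mu|$, with equality only on $W\mu$. So this subspace is zero unless $\la=\mu$. If $\la=\mu$ it is the highest weight line, on which $L$ acts by $e^\mu$ and $h_i$ acts by the $i$-th coordinate of $q(h)$. Hence $\ell_\mu\Phi_\mu(a)=e^\mu q^*a=\iota_\mu(a)$, and the family $\Phi_\mu$ is normalized.

The family $\Psi_\mu$ is normalized by Lemma \ref{lead}, and its sum is bijective. In particular each $\iota_\mu$ is injective. So Lemma \ref{tri} applies. Q.E.D.

\begin{prop}\label{mult}
$\Phi$ is multiplicative.
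\end{prop}

\proof Let $\Theta:K^*_\Gamma(A_\la\times A_\mu)\to K_G^*(G)$ be induced by
$$\rho=\rho_\la\otimes\rho_\mu:\ C(A_\la\times A_\mu)\to C(H,\End(V^\la\otimes V^\mu)).$$
Then $\Phi_\la(a)\Phi_\mu(b)=\Theta(a\times b)$. Let $\delta:A_{\la+\mu}\to A_\la\times A_\mu$ be given by the two projections. We must show that $\Theta=\Phi_{\la+\mu}\delta^*$.

The coordinates indexed by $S(\la)\cap S(\mu)$ occur twice in $A_\la\times A_\mu$. Forgetting their second copies gives a map $\kappa:A_\la\times A_\mu\to A_{\la+\mu}$ with $\kappa\delta={\rm id}$. Identify $V^\la\otimes V^\mu$ with $V^{\la+\mu}$ by putting, for each $i$, the factors from $V^\la$ first. Then $\rho\,\kappa^*=\rho_{\la+\mu}$, so $\Theta\kappa^*=\Phi_{\la+\mu}$. Since $c-\kappa^*\delta^*c\in\ker\delta^*$ for every $c$, it is enough to show that $\Theta$ kills $\ker\delta^*$.

For $i\in S(\la)\cap S(\mu)$, let $\sigma_i$ exchange the two $i$-th coordinates. These maps commute with $\Gamma$ and generate a finite group $\Sigma$, and $\sigma_i\delta=\delta$. If $i>n$, then $\rho\,\sigma_i^*=\rho$. If $i\le n$, then $\rho\,\sigma_i^*$ is conjugate to $\rho$ by the invariant unitary which exchanges the two distinguished factors $V_i$. In both cases $\Theta\sigma_i^*=\Theta$.

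By Lemma \ref{torus}, $K^*_\Gamma(A_\la\times A_\mu)=R(\Pi_{\la+\mu})\otimes\Lambda^*M$, where $M$ is the lattice of characters trivial on $\Gamma$. The $\sigma_i$ act on $M$ by reflections, and $\delta^*$ is injective on $M^\Sigma$. By Lemma \ref{refl}, $\delta^*$ is injective on the $\Sigma$-invariant classes. So if $\delta^*c=0$, then $\sum_{\sigma\in\Sigma}\sigma^*c=0$, and $|\Sigma|\,\Theta(c)=0$. Since $K_G^*(G)$ is a free abelian group, $\Theta(c)=0$. Q.E.D.

\medskip
As $\Phi_\la(1)=x^\la$, the map $\Phi$ is also $R(G)$-linear. Theorem \ref{ring} follows.

Let us compare $\Phi$ with $\phi$. The class $\phi(dV)$ is that of the automorphism $(g,v)\mapsto(g,gv)$ of $G\times V$ (see \cite{HKS} for this corrected form of the definition in \cite{BZ1}). We claim that
\begin{equation}\label{phi}
\phi(dx^\la)=\Phi(x^\la\otimes\la).
\end{equation}
The right side is the class of the automorphism $\prod h_i^{\la_i}$. For $i\le n$, the action of $h$ on any one factor $V_i$ is conjugate to $h_i$ by a permutation of the factors. This permutation lies in the connected group of $G$-invariant unitaries of $V^\la$. Conjugating along paths in that group preserves $G$-equivariance and the behaviour of each operator under $\Gamma$. This gives a homotopy between the two automorphisms over $G$, and proves (\ref{phi}).

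If $\pi_1(G)$ is torsion free, then all $\Pi_\la$ are trivial and $X_+\cong\N^n\times\Z^{r-n}$. In that case (\ref{phi}) identifies $\A_G$ with $\Omega^*_{R(G)/\Z}$, written in its monomial basis, and we recover the theorem of \cite{BZ2}.

For the next statement, put $\chi_i=e^{\omega_i}|_\Gamma$ and $x_i=[V_i]$. Make $R(H)\otimes R(\Gamma)$ an $R(H)$-bimodule by letting $x_i$ act as $x_i\otimes1$ on one side and as $x_i\otimes\chi_i$ on the other. Its Hochschild homology is graded by the total central character of the factors $R(H)$. Write $I(\Pi)$ for the augmentation ideal of $R(\Pi)$.

\begin{cor}\label{cor}
Let $G$ be a compact connected Lie group.

{\rm (a)} The restriction $K_G^*(G)\to K_T^*(T)=\Omega^*_{R(T)/\Z}$ has image $(\Omega^*_{R(T)/\Z})^W$. Its kernel is the $R(G)$-torsion submodule, and corresponds to $\bigoplus x^\la I(\Pi_\la)\otimes\Lambda^*X_\la$.

{\rm (b)} As an algebra, $K_G^*(G)$ is isomorphic to the part of $HH_*(R(H),R(H)\otimes R(\Gamma))$ on which the central character is trivial on $\Gamma$.
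\end{cor}

\proof (a) We have $K_T^*(T)=R(T)\otimes\Lambda^*X$. By Lemma \ref{refl}, its invariants are uniquely sums of elements $\sum_{w\in W/W_\la}w(e^\la\otimes\omega)$, with $\la\in X_+$ and $\omega\in\Lambda^*X_\la$. The restriction of $\Phi(x^\la\otimes\omega)$ is invariant and involves only weights of $V^\la$. Its coefficient of $e^\la$ is $\omega$, as in Proposition \ref{bij}. By triangularity, $\bigoplus x^\la\otimes\Lambda^*X_\la$ maps bijectively onto the invariants.

The line bundles $\Phi_0(\chi)$ become trivial on $T$, since characters of $\Gamma$ extend to the maximal torus of $H$. So the kernel is as stated. It is killed by $x^\mu$ for regular $\mu$, because then $\Pi_{\la+\mu}=1$. Finally, $K_T^*(T)$ has no $R(G)$-torsion.

(b) The Hochschild homology is that of the Koszul algebra
$$R(H)\otimes R(\Gamma)\otimes\Lambda^*(e_1,\dots,e_r),\qquad de_i=x_i(\chi_i-1).$$
Give $x_i$ and $e_i$ the weight $\omega_i$. The part in question is the sum of the parts of weight $\la\in X_+$. The part of weight $\la$ is $x^\la$ times the Koszul complex over $R(\Gamma)$ on the elements $e_i/x_i$, $i\in S(\la)$. This complex computes the homology of the lattice $\Z^{S(\la)}$ with coefficients in $R(\Gamma)$, with its Pontryagin product. The lattice translates the characters of $\Gamma$. The stabilizer is $X_\la$, and the orbits correspond to the characters of $\Pi_\la$. By Shapiro's lemma the homology is $R(\Pi_\la)\otimes\Lambda^*X_\la$, compatibly with products and with enlarging $S(\la)$. Q.E.D.

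\medskip
The subalgebra $\bigoplus x^\la\otimes\Lambda^*X_\la$ in (a) has the form of Danilov's algebra of differentials on a toric variety \cite{Da}, here ${\rm Spec}\,R(G)$.

\section{The proof of lemma \ref{lead}}

Let $\la,\mu\in\cal R$ with $|\la|\ge|\mu|$, and let $b\in K_G^*(Y^\sharp)$ come from $h^*_\mu(Y)$. Put $J=G_\la$, $Y'=Y\cap J$ and $\Orb=G\mu$. The restriction of $\tr_\mu(b)$ to $K_J^*(Y')$ is $p_!(c)$, where $c\in K_J^*(Y'\times\Orb)$ is the restriction of $\tilde bu$.

The function $f(\xi)=\langle\la,\xi\rangle$ on $\Orb$ is $J$-invariant, and it is a Hamiltonian for the flow of $\la$. So it is a Morse--Bott function whose critical set $Q$ is the fixed set of this flow. The normal bundle $\nu$ of $Q$ is complex. Its negative part $\nu^-$ is a complex $J$-bundle whose heights are nonzero and all of the same sign. Let $i:Y'\times Q\to Y'\times\Orb$ be the inclusion, and let $Q_t$ be the part of $Q$ where $f=t$.

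We first show that $i^*$ is injective on $K_J^*(Y'\times\Orb)$. Suppose that $i^*a=0$, and that $a$ vanishes on the sublevel set just below a critical value $t$. On the sublevel set just above $t$, the Thom isomorphism for $\nu^-$ shows that $a$ comes from a class $a'\in K_J^*(Y'\times Q_t)$. Restricting to $Y'\times Q_t$ gives $a'\,e(\nu^-)=0$. Now $e(\nu^-)$ is $1$ plus terms whose heights are nonzero and of one sign. Looking at the component of $a'$ of extreme height, we see that $a'=0$. Induction on the critical values gives $a=0$.

The points of $Y'\times Q$ are fixed by the flow, and the section $s$ is invariant. So at these points $s$ takes values in $TQ$. Hence the restriction of $u$ is $u_Q\,e(\nu)$, where $u_Q$ is the Koszul class of $s$ as a section of $TQ$. The class $u_Q$ has height $0$. Let $c_Q\in K_J^*(Y'\times Q)$ be the product of $u_Q$ with the restriction of $\tilde b$, extended by zero. Then
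$$i^*c=c_Q\,e(\nu)=i^*i_!c_Q .$$
Therefore $c=i_!c_Q$, and
$$p_!(c)=(p\circ i)_!(c_Q).$$

The class $b$ is represented by bundles of type $\mu$, or by automorphisms of such bundles. So at a point $(y,\xi)\in Y^\sharp\cap(Y'\times Q)$ the element $\la$ acts on the fibres by $2\pi i\langle\xi,\la\rangle$. By continuity, after shrinking $\epsilon$, the restriction of $\tilde b$ over $Q_t$ has height $t$. The same is then true of $c_Q$. The map $(p\circ i)_!$ preserves heights, because the flow is trivial on $Y'\times Q$.

Thus $\ell_\la\tr_\mu(b)$ is the contribution of $Q_t$ with $t=|\la|^2$. A point $\xi$ of this set satisfies $\langle\la,\xi\rangle=|\la|^2$ and $|\xi|=|\mu|\le|\la|$, so $\xi=\la$. If $\la\ne\mu$, the set is empty and $\ell_\la\tr_\mu(b)=0$. If $\la=\mu$, it is the isolated point $\mu$ of $Q$. There $u_Q=1$, and the contribution is $b$, regarded as a class in $K_J^*(Y')$. Q.E.D.

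\section{The Cases of $PSU(n)$, $SO(2n+1)$ and Disconnected Groups}

For $G=PSU(n)$, the set $X_+$ consists of the $\la\in\N^{n-1}$ with $\sum i\la_i\equiv0 \pmod n$. The group $\Pi_\la$ is cyclic, of order the greatest common divisor of $n$ and the elements of $S(\la)$, and
$$X_\la=\Bigl\{m\in\Z^{S(\la)}\ \Big|\ \sum i\,m_i\equiv0\pmod n\Bigr\}.$$
If $n$ is prime, only $\Pi_0$ is nontrivial. The $R(G)$-torsion is then a free abelian group of rank $n-1$, in even degree. For $n=3$, the forms of degree $2$ occur for $\la\in(1,1)+X_+$, and they form a free $R(G)$-module of rank one. So $K_G^0(G)\cong R(G)^2\oplus\Z^2$, and $K^1_G(G)$ has no $R(G)$-torsion. This agrees with \cite[Proposition 7.4]{BZ1}.

For $G=SO(2n+1)$ we have $R(G)=\Z[x_1,\dots,x_{n-1},z]$, where $z=x_n^2$ is the square of the spin representation. The group $\Pi_\la$ has order $2$ if $\la_n=0$, and is trivial otherwise. Theorem \ref{ring} gives
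$$K_G^*(G)\cong\Omega^*_{R(G)/\Z}[t]\big/\bigl(t^2-1,\ (t-1)z,\ (t-1)dz\bigr).$$
So Brylinski's conjecture can fail even when $R(G)$ is a polynomial ring. We can now say exactly when it holds.

\begin{cor}
For a compact Lie group $G$, the rings $K_G^*(G)$ and $\Omega^*_{R(G)/\Z}$ are isomorphic if and only if $G$ is connected and $\pi_1(G)$ is torsion free.
\end{cor}

\proof Sufficiency is the theorem of \cite{BZ2}, recovered in section 5. For necessity, note that the quotient of $\Omega^*_{R(G)/\Z}$ by the nilpotent ideal of forms of positive degree is $R(G)$. The ring $R(G)$ has no idempotents other than $0$ and $1$, since an idempotent character takes the values $0,1$ and has an integer as its mean. If $G$ is disconnected, the characteristic function of $G^0$ is a nontrivial idempotent of $K_G^*(G)$.

If $G$ is connected, then $R(G)$ is a domain. So whenever a product of two forms is zero, one of them is nilpotent. But if $\Pi_0\ne1$, the subring $R(\Pi_0)$ of $K_G^*(G)$ is reduced and is not a domain. Q.E.D.

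\medskip
Finally, we show that the flat orbifolds of Theorem \ref{add} cannot be avoided for disconnected groups.

\begin{prop}\label{affine}
Let a finite group $F$ act on a torus $A$ by affine maps. Then $K_F^*(A)$ is a direct summand of $K_G^*(G)$ for some compact Lie group $G$. In particular $K_G^*(G)$ can have $\Z$-torsion.
\end{prop}

\proof Write the action as $f\cdot a=f(a)c(f)$, where $a\mapsto f(a)$ is an automorphism and $c$ is a cocycle. Put $m=|F|$. Then $c^m$ is a coboundary and $A$ is divisible, so after moving the origin we may assume that $c^m=1$. Let $F$ act on the group $A\times\Z/m$ by $f(a,k)=(f(a)c(f)^k,k)$, and let $G$ be the semidirect product.

The component $A\times\{1\}$ is stable under conjugation. The subgroup $A\times\Z/m$ acts trivially on it, and $F$ acts in the given way. The bundles on this component on which $A\times\Z/m$ acts trivially give the summand $K_F^*(A)$.

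For the last assertion, take the free involution $(z,w)\mapsto(-z,\bar w)$ of $U(1)^2$. The quotient is the Klein bottle, whose $K^0$ is $\Z\oplus\Z/2$. Q.E.D.

\medskip
It remains to express the product of $K_G^*(G)$ in terms of the groups $P^*_\la$ when $G$ is disconnected.

\end{document}
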